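\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathbb{T}}

\begin{document}

\title{Nonlinear scalar-tensor analysis of an exponential Lagrangian:\\ de Sitter relic and little rip without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The exponential gravitational Lagrangian is studied in the presence of a vacuum energy $\epsilon_{vac}$ and of a perfect fluid with pressure $w\rho$, $0<w\le1/3$. The field equations are not linearized, and no symmetry is imposed.

A stable de Sitter phase exists exactly when the intrinsic cosmological constant $\Lambda$ is negative and $1<\epsilon_{vac}/|\Lambda|<e/2$. For $\Lambda<0$ and any vacuum energy there is also a nonlinearly stable little rip, in which the curvature grows like $\Lambda^2t^2/12$ along timelike geodesics.

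Both fates persist for inhomogeneities of large amplitude on any closed three-manifold, provided that their wavelength is long. The proof covers a wide class of $f(R)$ theories, and gives a sharp criterion for geodesic completeness in the Jordan frame.
\end{abstract}

\section{Introduction}

A vacuum energy cut off at the Planck scale exceeds the observed dark energy by some 120 orders of magnitude. Lecian and Montani \cite{lm1,lm2} proposed that it is compensated by the constant term of an exponential gravitational Lagrangian, and that the present acceleration is the relic of this cancellation. Their argument concerns FRW metrics. It rests on a linearized scalar-field equation and on an off-shell matching of the Jordan and Einstein frames. It leaves open whether an inhomogeneous Universe reaches the relic phase, and what happens when it does not.

The homogeneous problem has been widely studied. The FRW phase space of the exponential model without vacuum energy was described in \cite{acd}, where the vacuum de Sitter point was found to be a saddle (see also \cite{bbc}). Homogeneous attractors of $f(R)$ and coupled scalar-field models are treated in \cite{cm,macnay,gm,tm}, and the linear stability of de Sitter space in \cite{faraoni}.

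Without symmetry, nonlinear future stability is known for a cosmological constant, in vacuum \cite{friedrich} and with a fluid \cite{rs,speck,lvk,oliynyk}. It is also known for a scalar field at a positive minimum \cite{ring08}, and for exactly exponential potentials \cite{hr,ring09,bernhardt}. An extension of \cite{bernhardt} to decelerated solutions with a fluid is reported in \cite{bfw}. In $f(R)$ gravity, Minkowski space is stable \cite{lefloch}. These theorems do not cover the present model. Its fluid is coupled to the scalar field, and its potential has a tail $\phi e^{-\phi}$, which is not exponential.

Here we prove nonlinear stability for the full system of $f(R)$ gravity and fluid. We do so for the relic de Sitter phase, and for a second end state, a little rip in the sense of \cite{rip}. We then remove the requirement that the data be close to a homogeneous solution. To our knowledge, these results are new, including the stability of a rip without symmetry. The exception is the de Sitter case without fluid, which follows from \cite{ring08}.

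Several ideas are borrowed. Wave gauges with sources and localization by the finite horizon were used in this setting in \cite{ring08}. The gauge condition serves as an ordinary differential equation in \cite{bernhardt}. Interpolation between growing high norms and bounded low norms comes from the study of the Big Bang \cite{frs}. The picture of long-wavelength regions evolving as separate universes is that of \cite{sb}.

Section 2 recalls the scalar-tensor formalism, and Section 3 introduces the model. The homogeneous dynamics is classified in Section 4. Section 5 contains the main estimate. Its consequences in the two frames are drawn in Section 6, which ends with a discussion.

\section{Modified gravity in scalar-tensor form}

We set $8\pi G=c=1$ and use the signature $(-+++)$. The gravitational action is $\frac12\int\sqrt{-g}\,f(R)$, with $f'>0$ and $f''\neq0$. The fluid is minimally coupled to the Jordan metric $g$. It has density $\rho>0$ and pressure $w\rho$, where $0<w\le1/3$. Define
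\[
\phi=\ln f'(R),\quad \hat g=e^{\phi}g,\quad V(\phi)=\frac{Rf'-f}{2f'^2},\quad \alpha=-\frac{V'}{V},\quad r=\rho^{1/(1+w)},\quad \hat\rho=e^{-2\phi}\rho,
\]
and let $\hat u$ be the fluid velocity normalized with $\hat g$. The field equations are equivalent \cite{maeda} to
\begin{gather}
\hat R_{\mu\nu}=\tfrac32\partial_\mu\phi\,\partial_\nu\phi+V\hat g_{\mu\nu}+\hat\rho\left[(1+w)\hat u_\mu\hat u_\nu+\tfrac12(1-w)\hat g_{\mu\nu}\right],\label{ein}\\
\hat\Box\phi=\tfrac23V'-\tfrac13(1-3w)\hat\rho,\label{kg}\\
\hat\nabla_\mu\big(re^{-3\phi/2}\hat u^\mu\big)=0,\qquad \hat u^\mu(\partial_\mu W_\nu-\partial_\nu W_\mu)=0,\qquad W_\mu=r^we^{-\phi/2}\hat u_\mu .\label{euler}
\end{gather}

On a spacelike slice of $\hat g$, let $n$ be the unit normal, $\gamma$ the metric, and $K^i{}_j=H\delta^i_j+\sigma^i{}_j$ the second fundamental form, with $\sigma$ traceless and $H>0$ meaning expansion. Put $\pi=n(\phi)$ and $\Gamma=-\hat g(\hat u,n)$. The constraints read
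\begin{equation}\label{constr}
\begin{split}
3H^2-\tfrac12|\sigma|^2-\tfrac34\pi^2-V+\tfrac12R(\gamma)-\tfrac34|\nabla\phi|^2&=\hat\rho\,[(1+w)\Gamma^2-w],\\
\nabla_jK^j{}_i-3\nabla_iH-\tfrac32\pi\nabla_i\phi&=-(1+w)\hat\rho\,\Gamma\hat u_i .
\end{split}
\end{equation}
If the left-hand sides are close to $(\rho_0,0)$ with $\rho_0>0$, the inverse function theorem solves (\ref{constr}) pointwise for $(\hat\rho,\hat u_i)$ near $(\rho_0,0)$.

We shall call an \emph{end} of the potential either of the following.
\begin{itemize}
\item[(dS)] A point $\phi_*$ where $V>0$, $V'=0$ and $V''>0$. We then put $\alpha_*=0$.
\item[(R)] A half-line $[\phi_0,\infty)$ on which $V>0$, the function $\alpha$ and all its derivatives are bounded, $\alpha'$ is integrable, and $\alpha\to\alpha_*\in(0,\sqrt3)$.
\end{itemize}
In both cases we write
\[
z_*=\tfrac23\alpha_*,\qquad \eta_*=(3-\alpha_*^2/3)^{-1/2}.
\]
Consider a Bianchi I solution with proper time $\hat t$ and mean scale factor $a$ in the Einstein frame. We say that it \emph{tends to the end} if it expands for all future $\hat t$, with $\phi\to\phi_*$ in case (dS) or $\phi\to\infty$ in case (R), and
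\begin{equation}\label{tends}
\pi/H\to z_*,\qquad \hat\rho/V\to0,\qquad |\sigma|/H\to0,\qquad \textstyle\int^\infty|\sigma|\,d\hat t<\infty .
\end{equation}
Then $a\to\infty$, the metric $a^{-2}\gamma$ converges, and $H/\sqrt V\to\eta_*$ by (\ref{constr}). The comoving Hubble radius $1/(aH)$ decays like a power of $a$, since $\alpha_*^2<3$.

Three standard facts will be used.
\begin{itemize}
\item[(F1)] A smooth solution of a quasilinear symmetric hyperbolic system on a torus exists locally. It continues as long as its values stay in a compact subset of the domain of the coefficients and its gradient stays bounded \cite{taylor}.
\item[(F2)] Wave-gauge conditions are propagated by the reduced Einstein equations when the total stress tensor is conserved. Every globally hyperbolic development embeds in the maximal one. On compact regions, developments depend continuously on the data in high Sobolev norms (Cauchy stability) \cite{cb,he}.
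\item[(F3)] On a three-torus, with $\osc u=\max u-\min u$, the Gagliardo--Nirenberg and Moser inequalities \cite{taylor} give, for $k\ge3$ and $\theta=1/(k-\frac32)$,
\begin{gather*}
\|\partial u\|_\infty\le C_k(\osc u)^{1-\theta}\|\partial^ku\|_2^{\theta},\qquad \osc u\le C_k\|\partial^ku\|_2,\\
\|\partial^{k_1}u\cdots\partial^{k_j}u\|_2\le C_k(\osc u)^{j-1}\|\partial^ku\|_2\qquad(k_i\ge1,\ \textstyle\sum k_i=k),\\
\|\partial^k(v\,\partial u)-v\,\partial^{k+1}u\|_2\le C_k\big(\|\partial v\|_\infty\|\partial^ku\|_2+\|\partial u\|_\infty\|\partial^kv\|_2\big).
\end{gather*}
Here and below, $\partial$ without an index denotes spatial coordinate derivatives.
\end{itemize}

\section{Vacuum energy and exponential gravity}

In our signature, the Lagrangian of \cite{lm1}, with the vacuum energy included, is
\begin{equation}\label{f}
f(R)=-2\Lambda e^{-R/2\Lambda}-2\epsilon_{vac}=\mu\,(e^{R/\mu}-q),\qquad \mu=-2\Lambda,\qquad q=-\epsilon_{vac}/\Lambda .
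\end{equation}
Hence $\phi=R/\mu$, and
\begin{equation}\label{V}
V=\tfrac12\mu e^{-2\phi}\big[q-(1-\phi)e^\phi\big],\qquad V'=\tfrac12\mu e^{-2\phi}\big[(2-\phi)e^\phi-2q\big].
\end{equation}
At a critical point,
\begin{equation}\label{crit}
(2-\phi)e^\phi=2q,\qquad V=\tfrac14\mu\phi e^{-\phi},\qquad V''=\tfrac12\mu(1-\phi)e^{-\phi}.
\end{equation}
The critical points with $\mu\phi>0$ are the de Sitter solutions. The first relation in (\ref{crit}) is the Jordan-frame Friedmann equation of \cite{lm1}, and the second gives $3e^\phi H^2=R/4$. The two frames therefore agree on shell.\footnote{The potential of \cite{lm1} equals $-2V$ at $q=0$, after $\phi\to-\phi$. It is $V$ that enters the energy density in (\ref{constr}), so the minimum found there is the maximum of $V$ at $\phi=2$, in agreement with \cite{acd,bbc}. Restoring this sign and the term proportional to $q$ removes the need for an off-shell correspondence.}

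\section{Homogeneous exponential cosmology}

\subsection{$\Lambda>0$}
Here $\mu<0$, so a de Sitter point has $\phi<0$, and $V''<0$ by (\ref{crit}). It is thus a saddle already within the FRW class. Moreover $V<0$ for large $\phi$. The potential has no end.

\subsection{$\Lambda<0$}
The function $(2-\phi)e^\phi$ increases from $0$ to $e$ on $(-\infty,1]$, takes the value $2$ at $\phi=0$, and decreases to $-\infty$ on $[1,\infty)$. By (\ref{crit}), an end (dS) requires $0<\phi<1$. It therefore exists exactly when
\begin{equation}\label{window}
1<q<e/2,
\end{equation}
and we denote it by $\phi_-$. For $q\le e/2$, let $\phi_+\ge1$ be the largest critical point. For $q<e/2$ it is a nondegenerate maximum. For every $q$ there is an end (R), with $\alpha_*=1$, because
\[
\alpha=1-\frac{1-qe^{-\phi}}{\phi-1+qe^{-\phi}},\qquad \alpha'=O(\phi^{-2}).
\]
Solutions that tend to this end will be said to \emph{run away}. The next statement is obtained by standard monotonicity arguments (compare \cite{gm,tm}).

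\begin{proposition}\label{hom}
Let $\Lambda<0$, and consider Bianchi I data with $H>0$.
\begin{itemize}
\item[(a)] If $q\le e/2$, all data with $\phi>\phi_+$ and $\pi\ge0$ run away.
\item[(b)] If $q>e/2$, all data run away.
\item[(c)] If $1<q<e/2$, all data outside a set of measure zero either tend to $\phi_-$ or run away. Those with $\phi<\phi_+$ and $3H^2\le V(\phi_+)$ tend to $\phi_-$.
\end{itemize}
\end{proposition}

\begin{proof}
The momentum constraint gives $\hat u=n$, and the equations become
\begin{gather*}
3H^2=\tfrac34\pi^2+V+\hat\rho+\tfrac12|\sigma|^2,\qquad \dot H=-\tfrac34\pi^2-\tfrac12(1+w)\hat\rho-\tfrac12|\sigma|^2,\\
\dot\pi+3H\pi=-\tfrac23V'+\tfrac13(1-3w)\hat\rho,\qquad \hat\rho\propto a^{-3(1+w)}e^{-(1-3w)\phi/2},\qquad \sigma\propto a^{-3}.
\end{gather*}
For $q>1$, $V$ is positive everywhere and diverges as $\phi\to-\infty$. In case (a), $a^3\pi$ increases, so $\phi$ increases and stays where $V>0$. In all cases, then, $H$ is positive and decreasing, and it bounds $\pi$, $\sigma$, $\hat\rho$ and $V$. The solution is global, $\phi$ is bounded below, and $H\to H_\infty\ge0$.

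Suppose $H_\infty>0$. The functions $\pi^2$, $\hat\rho$ and $|\sigma|^2$ are integrable and have bounded derivatives, so they tend to zero. Thus $V(\phi)\to3H_\infty^2$. The level sets of $V$ are finite and $V(\infty)=0$, so $\phi$ converges. The equation for $\pi$ shows that its limit is a critical point. This is impossible in cases (a) and (b). In case (c), if the limit is $\phi_-$, then (\ref{tends}) holds. The point $\phi_+$ is a hyperbolic equilibrium in the variables $(\phi,\pi,\hat\rho,\sigma)$, with one unstable direction, so the data converging to it have measure zero. If initially $\phi<\phi_+$ and $3H^2\le V(\phi_+)$, the strict decrease of $H$ keeps $\phi$ below $\phi_+$ and away from it, so the limit is $\phi_-$.

Suppose $H_\infty=0$. Then $V\to0$, so $\phi\to\infty$ and $\alpha\to1$. The ratio $z=\pi/H$ lies in $(-2,2)$, hence $a\to\infty$. Moreover,
\[
\frac{d\ln(\hat\rho/V)}{d\ln a}=-3(1+w)+\big[\alpha-\tfrac12(1-3w)\big]z\le-2+o(1),\qquad \frac{d\ln(|\sigma|^2/V)}{d\ln a}=-6+\alpha z\le-4+o(1).
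\]
Both ratios decay like powers of $a$. It follows that
\[
\frac{dz}{d\ln a}=\frac{V}{H^2}\Big[\tfrac23\alpha-z+O(\hat\rho/V)\Big]=\big(3-\tfrac34z^2\big)\big(1+o(1)\big)\big[\tfrac23-z+o(1)\big].
\]
Therefore $z\to2/3$, and (\ref{tends}) holds.
\end{proof}

\section{Scalar-tensor gravity without symmetry}

In this section $V$ is any potential with an end, and the spatial slices are a fixed torus $\T$.

\subsection{The reduced equations}
We choose coordinates $(\tau,x^i)$ satisfying
\begin{equation}\label{gauge}
\hat\Box\tau=-V(\phi),\qquad \hat\Box x^i=0 .
\end{equation}
The reason is that, in a Bianchi I solution without fluid, $\ln a$ obeys the first equation exactly. We normalize all quantities by the local value of the potential:
\begin{gather*}
s_0=V^{-1/2},\qquad s_i=e^\tau,\qquad \hat g_{\mu\nu}=s_\mu s_\nu G_{\mu\nu},\qquad \hat u_\mu=s_\mu p_\mu\qquad\text{(no sum)},\\
\ell=e^{-\tau}V^{-1/2},\qquad D_0=\partial_\tau,\qquad D_i=\ell\,\partial_i,\qquad \Omega=\hat\rho/V .
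\end{gather*}
The unknown $U$, and its deviation $Z$ from the expected end state, are
\begin{gather*}
U=(G,\ D_\mu G,\ \phi,\ D_\mu\phi,\ \ln r,\ p_i),\\
Z=\big(G-G_*,\ D_\mu G,\ D_0\phi-z_*,\ D_i\phi,\ p_i,\ \Omega,\ d(\phi)\big).
\end{gather*}
Here $G_*=\mathrm{diag}(-\eta_*^{-2},1,1,1)$. In case (dS), $d=|\phi-\phi_*|$. In case (R), $d=(\phi-\phi_0)^{-1}+\int_\phi^\infty|\alpha'|$, and we enlarge $\phi_0$ so that $\alpha\ge\alpha_*/2$. In both cases $|\alpha-\alpha_*|\le Cd$.

We claim that, for small $|Z|$, the reduced equations take the form
\begin{equation}\label{sys}
\partial_\tau U=\ell\,B^i(G,p)\,\partial_iU+Q(U).
\end{equation}
The system has a positive definite symmetrizer $S(G,p)$, and $Q$ is a smooth function of $G$, $DG$, $D\phi$, $p$, $\alpha(\phi)$, $\alpha'(\phi)$ and $\Omega$.

To see this, note that $\partial_\mu=(s_\mu/s_0)D_\mu$. In each term of (\ref{ein})--(\ref{euler}), the factors $s_\mu$ attached to contracted indices cancel. What remains is one factor $s_\mu$ for each free lower index and one factor $s_0^{-1}$ for each derivative. The sources $V$ and $\hat\rho=V\Omega$, and the gauge source in (\ref{gauge}), count as two derivatives. The common factor can thus be divided out. Derivatives falling on the factors $s_\mu$ produce only
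\[
D_\mu\ln s_0=\tfrac12\alpha D_\mu\phi,\qquad D_\mu\ln s_i=\delta^0_\mu .
\]
The only second derivative so produced in the reduced Ricci tensor is $G^{\mu\nu}D_\mu D_\nu\phi$, which we eliminate by (\ref{kg}). For $Y=(G,\phi)$ and $Y_\mu=D_\mu Y$, we obtain
\[
D_0Y=Y_0,\qquad -G^{00}D_0Y_0-2G^{0i}D_iY_0-G^{ij}D_iY_j\simeq0,\qquad G^{ij}(D_0Y_j-D_jY_0)\simeq0,
\]
where $\simeq$ means equality up to terms of type $Q$. This block is symmetric hyperbolic.

For the fluid, regard $p^\mu=G^{\mu\nu}p_\nu$ as a function of $(G,p_i)$. Put $J^{\mu i}=\partial p^\mu/\partial p_i$, so that $p_\mu J^{\mu i}=0$. Equations (\ref{euler}) are equivalent to
\[
w\,(p^\mu D_\mu\ln r+J^{\mu j}D_\mu p_j)\simeq0,\qquad G_{\alpha\beta}J^{\alpha i}J^{\beta j}p^\mu D_\mu p_j+wJ^{\mu i}D_\mu\ln r\simeq0 .
\]
This block is symmetric too. Its $D_0$ coefficient is positive definite near $p_i=0$, where $J^{0i}=0$. This proves the claim.

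The variables $\phi$ and $\ln r$ are unbounded, but every derivative of $Q$ with respect to $U$ is bounded for small $|Z|$. Indeed, $\partial\Omega/\partial\ln r=(1+w)\Omega$ and $\partial\Omega/\partial\phi=(\alpha-2)\Omega$. Similarly $\partial\ell/\partial\phi=\frac12\alpha\ell$.

\subsection{The equations at a fixed point of space}
A solution also satisfies the unreduced $3+1$ equations. We use these at low order, and regard as an error any term bounded by
\[
\E=\Omega+\ell\,|\partial U| .
\]
Let $N$ be the lapse, and put
\begin{gather*}
h_{ij}=G_{ij},\qquad \chi=\frac{n(\tau)}{\sqrt V}=\frac1{N\sqrt V},\qquad b^i=e^\tau n(x^i),\\
\eta=\frac H{\sqrt V},\qquad \Sigma=\frac\sigma{\sqrt V},\qquad \zeta=\frac\pi{\sqrt V},\qquad \kappa=3\eta-\tfrac12\alpha\zeta .
\end{gather*}
These are smooth functions of the same arguments as $Q$, and $(\chi,b,h)$ determine $G$. Also $V^{-1/2}n=\chi\partial_\tau+b^iD_i$, and the shift is $\beta^i=-\ell b^i/\chi$. For any scalar $X$,
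\[
\hat\Box X=-n(n(X))-3Hn(X)+\Delta_\gamma X+\nabla\ln N\cdot\nabla X .
\]
We apply this identity to $\tau$, $x^i$ and $\phi$. We combine it with $(\partial_\tau-\mathcal L_\beta)\gamma_{ij}=2NK_{ij}$, with (\ref{constr}), and with
\[
N^{-1}(\partial_\tau-\mathcal L_\beta)K^i{}_j+3HK^i{}_j=\hat R^i{}_j-R^i{}_j(\gamma)+N^{-1}\nabla^i\nabla_jN .
\]
After normalization, each spatial derivative carries a factor $\ell$. Terms with two spatial derivatives are $O(\E)$ as well, because $D_iG$ and $D_i\phi$ are components of $U$. The result, for small $|Z|$, is
\begin{align}
\chi\partial_\tau\eta&=1-\kappa\eta+O(\E), & \chi\partial_\tau\chi&=1-\kappa\chi+O(\E),\label{o1}\\
\chi\partial_\tau\Sigma&=-\kappa\Sigma+O(\E), & \chi\partial_\tau b&=-(3\eta-\chi)b+O(\E),\label{o2}\\
\chi\partial_\tau\zeta&=\tfrac23\alpha-\kappa\zeta+O(\E), & \chi\partial_\tau\phi&=\zeta+O(\E),\label{o3}\\
\chi\partial_\tau h&=2(\eta-\chi)h+2h\Sigma+O(\E), & 3\eta^2&=1+\tfrac34\zeta^2+\tfrac12|\Sigma|^2+O(\E).\label{o4}
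\end{align}
At $Z=0$ we have $\eta=\chi=\eta_*$, $\zeta=z_*\eta_*$ and $\kappa=1/\eta_*$.

\subsection{Global existence}
Write $s=\tau-\tau_0$ and $\nu=\frac14(1-\alpha_*^2/3)>0$.

\begin{proposition}\label{late}
There are an integer $k$ and constants $\varepsilon_0,\theta,C>0$, independent of $\tau_0$, with the following property. Let smooth data at $\tau=\tau_0$ satisfy (\ref{constr}), (\ref{gauge}), $\ell\le1$, and
\[
\varepsilon:=\|Z\|_\infty+\|\partial^kU\|_2\le\varepsilon_0 .
\]
Then the solution exists for all $\tau\ge\tau_0$, and
\[
|Z|\le C\varepsilon^\theta,\qquad \E\le C\varepsilon^\theta e^{-\nu s},\qquad \ell\le e^{-2\nu s}\max\ell(\tau_0).
\]
As $\tau\to\infty$, uniformly on $\T$, the metric $h$ converges, and
\[
\eta,\chi\to\eta_*,\qquad \zeta\to z_*\eta_*,\qquad \Sigma,\,b,\,d(\phi)\to0 .
\]
If $w<1/3$, then also $p_i\to0$.
\end{proposition}

\begin{proof}
The constants are chosen in the order $k$, $\delta$, $\varepsilon_0$. Consider a time interval on which
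\begin{equation}\label{boot}
|Z|\le\delta,\qquad \osc\phi+\osc\ln r\le\delta,\qquad \ell|\partial U|\le\delta .
\end{equation}
By (F3), these bounds hold initially with room to spare. We show that they hold with $C\varepsilon^\theta$ in place of $\delta$. Global existence then follows by continuity and (F1), since $\phi$ and $\ln r$ grow at most linearly, and $\ell$ is bounded below on bounded intervals.

\emph{Step 1: gradients.} Under (\ref{boot}), $\osc U\le C\delta$, and $\ell$ varies by at most a factor 2 over each slice. Apply $\partial^k$ to (\ref{sys}), and put $E_k=\int_\T\partial^kU\cdot S\,\partial^kU$. Integration by parts gives
\[
\frac{dE_k}{d\tau}=\int_\T\partial^kU\cdot\big[\partial_\tau S-\partial_i(\ell SB^i)+2SQ'(U)\big]\partial^kU+2\int_\T\partial^kU\cdot S\,(\mathcal R_1+\mathcal R_2),
\]
where
\[
\mathcal R_1=\partial^k[Q(U)]-Q'(U)\partial^kU,\qquad \mathcal R_2=[\partial^k,\ell B^i]\partial_iU .
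\]
The matrix in square brackets in the first integral is bounded and does not depend on $k$. Each term of $\mathcal R_1$ contains at least two differentiated factors, so (F3) gives $\|\mathcal R_1\|_2\le C_k\delta\|\partial^kU\|_2$. Also by (F3),
\[
\|\mathcal R_2\|_2\le C_k\|\ell\,\partial U\|_\infty\|\partial^kU\|_2\le C_k\delta\|\partial^kU\|_2 .
\]
Hence $dE_k/d\tau\le(2C_0+C_k\delta)E_k$, with $C_0$ \emph{independent of $k$}.

Fix $k\ge3$ so large that $(C_0+1)\theta\le\nu$, where $\theta=1/(k-\frac32)$. Then take $\delta$ so small that $C_k\delta\le2$. We get $\|\partial^kU\|_2\le C\varepsilon e^{(C_0+1)s}$, and interpolation gives $\|\partial U\|_\infty\le C\varepsilon^\theta e^{\nu s}$. On the other hand,
\[
\partial_\tau\ln\ell=-1+\tfrac12\alpha D_0\phi=-4\nu+O(\delta)\le-2\nu .
\]
Therefore
\begin{equation}\label{grad}
\ell|\partial U|\le C\varepsilon^\theta e^{-\nu s}.
\end{equation}

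\emph{Step 2: the fluid.} Let $A=\tau-\phi/2$, so that $\partial_\tau A=1-\alpha_*/3+O(\delta)\ge1/3$. Put $m=e^{3A}r\,\Gamma\sqrt{\det h}$. The first equation (\ref{euler}) reads
\[
\partial_\tau m+\partial_i(m\,\ell\,p^i/p^0)=0 .
\]
So $\partial_\tau\ln m=O(\ell|\partial U|)$, and $\ln m$ changes by $O(\varepsilon^\theta)$ in total. With $\bar m=m/(\Gamma\sqrt{\det h})$,
\[
\Omega=\bar m^{1+w}\,V^{-1}\exp\big[-3(1+w)\tau-\tfrac12(1-3w)\phi\big].
\]
The factor multiplying $\bar m^{1+w}$ has logarithmic $\tau$-derivative at most $-3+\frac23\alpha_*^2+O(\delta)\le-1$. Thus $\Omega\le C\varepsilon e^{-s}$. Together with (\ref{grad}), this proves the bound on $\E$.

Next, $W_i=\lambda p_i$ and $W_0=\lambda\ell p_0$, where $\lambda=\bar m^we^{(1-3w)A}$. The second equation (\ref{euler}) gives
\[
\partial_\tau(\lambda p_i)=\partial_iW_0-\ell\,\frac{p^j}{p^0}(\partial_jW_i-\partial_iW_j)=\lambda\,O(\ell|\partial U|).
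\]
For $\tau'\le\tau$ we have $\lambda(\tau')/\lambda(\tau)\le Ce^{-(1-3w)(\tau-\tau')/3}$. Hence $p_i=O(\varepsilon^\theta)$, and $p_i\to0$ if $w<1/3$.

\emph{Step 3: the metric.} By (\ref{boot}), both $\kappa/\chi$ and $(3\eta-\chi)/\chi$ exceed 1. From (\ref{o1}),
\[
\chi\partial_\tau(\eta-\chi)=-\kappa(\eta-\chi)+O(\E).
\]
This equation and (\ref{o2}) give
\[
|\eta-\chi|+|\Sigma|+|b|\le C\varepsilon^\theta e^{-\nu s}.
\]
By (\ref{o4}), $h$ converges, and its total variation is $O(\varepsilon^\theta)$.

\emph{Step 4: the scalar field.} Put $\xi=\zeta-\frac23\alpha\chi$.

In case (dS), equations (\ref{o3}) form a linear system for $(\phi-\phi_*,\zeta)$, with source $O(\E)$. Its matrix is within $O(\delta)$ of a constant matrix with trace $-3$ and determinant $2V''(\phi_*)/V(\phi_*)>0$. A quadratic Lyapunov function for the latter shows that $\phi-\phi_*$, $\zeta$ and $\xi$ are $O(\varepsilon^\theta e^{-\nu's})$, for some $\nu'>0$.

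In case (R), $\partial_\tau\phi\ge z_*/2$. Hence $d(\phi)\le\varepsilon$ and $d(\phi)\to0$ uniformly. Moreover, the integral of $|\partial_\tau\alpha(\phi)|$ from any time onward is bounded by the value of $d(\phi)$ at that time. Equations (\ref{o1}) and (\ref{o3}) give
\[
\chi\partial_\tau\xi=-\kappa\xi-\tfrac23\chi^2\,\partial_\tau\alpha(\phi)+O(\E).
\]
Thus $\sup_\tau|\xi|+\int|\xi|\,d\tau=O(\varepsilon^\theta)$, and $\xi\to0$ uniformly. Finally, $\Phi=\int^\phi d\phi/\alpha$ obeys
\[
\partial_\tau\Phi=\tfrac23+O(|\xi|+\E).
\]
So $\osc\Phi$ remains $O(\varepsilon^\theta)$. The same holds for $\osc\phi$, because $\alpha$ lies between two positive constants.

\emph{Step 5: closing the bounds.} In both cases, the constraint in (\ref{o4}) becomes
\[
(3-\alpha^2/3)\,\eta^2=1+O(|\xi|+|\eta-\chi|+|\Sigma|+\E).
\]
Hence $\eta-\eta_*$, $\chi-\eta_*$ and $\zeta-z_*\eta_*$ are $O(\varepsilon^\theta)$ and tend to zero. This bounds $G-G_*$. The right-hand sides of (\ref{o1})--(\ref{o4}) then bound $D_0G$ and $D_0\phi-z_*$, while $D_iG$ and $D_i\phi$ are $O(\E)$. So $|Z|\le C\varepsilon^\theta$. The definition of $m$ now gives $\osc\ln r\le C\varepsilon^\theta$. All the bounds (\ref{boot}) have been improved.
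\end{proof}

\section{Cancellation and rip}

\subsection{Dynamics in the Einstein frame}

\begin{theorem}\label{stab}
Let a Bianchi I solution on a torus tend to an end of $V$. Every smooth solution of the constraints that is sufficiently close to its data, in a Sobolev norm of finite order, has a development whose late-time part satisfies the conclusions of Proposition \ref{late}.
\end{theorem}

\begin{proof}
Choose linear coordinates in which $a^{-2}\gamma_{ij}\to\delta_{ij}$. On a late slice, set $\tau_0=\ln a$, $\chi=\eta_*$ and $b=0$. Determine the time derivatives of $\chi$ and $b$ from (\ref{gauge}). This prescription makes $U$ a smooth function of the geometric data and their first spatial derivatives.

For the homogeneous solution, $\partial U=0$. By (\ref{tends}), $Z\to0$ and $\ell\to0$ as the slice moves to the future. Fix a slice on which $|Z|\le\varepsilon_0/2$ and $\ell\le1/2$. By Cauchy stability, nearby solutions exist up to this slice, and there they satisfy the hypotheses of Proposition \ref{late}.
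\end{proof}

The theorem also holds for $\rho\equiv0$, with the fluid variables omitted from the proof.

\subsection{Dynamics in the Jordan frame}
Let $N_J$, $K_J$ and $H_J$ be the lapse, second fundamental form and Hubble rate of the same slices for the physical metric $g$. Then
\begin{equation}\label{jordan}
N_J=\frac1{\chi\sqrt{e^\phi V}},\qquad (K_J)^i{}_j=\sqrt{e^\phi V}\,\big[(\eta-\tfrac12\zeta)\delta^i_j+\Sigma^i{}_j\big].
\end{equation}
Consequently
\[
\frac{H_J^2}{e^\phi V}\to\eta_*^2\Big(1-\frac{\alpha_*}3\Big)^2 .
\]
The squared shear, the spatial curvature and $\rho/f'(R)$ all become negligible compared with $H_J^2$.

\begin{theorem}\label{compl}
The solutions of Theorem \ref{stab} are future causally geodesically complete in the Einstein frame. In the Jordan frame they are complete in case (dS). In case (R), they are complete if and only if
\begin{equation}\label{criterion}
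\int^\infty\frac{d\phi}{\sqrt{e^\phi V(\phi)}}=\infty .
\end{equation}
If (\ref{criterion}) fails, every timelike curve has finite length to the future. For the end (R) of the exponential model, along every timelike geodesic of $g$ with proper time $t$,
\begin{equation}\label{rate}
R/t^2\to\Lambda^2/12,\qquad H_J/t\to|\Lambda|/12\qquad(t\to\infty).
\end{equation}
\end{theorem}

\begin{proof}
Write the tangent of a causal geodesic of $g$ as $E\,n_J+P$, with $P$ tangent to the slices and $E^2-|P|^2\in\{0,1\}$. The affine parameter is $\int N_J\,d\tau/E$. The geodesic equation gives
\[
\frac{d|P|^2}{d\tau}=-2N_JK_J(P,P)-2EN_J\,P(\ln N_J)\le-\tfrac23|P|^2+C\E\,(1+|P|^2),
\]
where we used (\ref{jordan}) and $1-\alpha_*/3>1/3$. Hence $P\to0$, so $E$ is bounded, and $E\to1$ for timelike geodesics. The geodesic is therefore complete if $\int N_J\,d\tau=\infty$. Conversely, this integral bounds the length of any timelike curve.

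The same argument applies to $\hat g$, whose lapse is bounded below. It proves completeness in the Einstein frame, and shows that we have constructed the whole future of the maximal development. In case (dS), $N_J$ is bounded below as well.

In case (R), causal curves satisfy $|dx/d\tau|\le C\ell$. Along them, therefore, $d\phi/d\tau\to z_*$, and
\[
N_J\,d\tau=\frac{1+o(1)}{\eta_*z_*}\,\frac{d\phi}{\sqrt{e^\phi V}} .
\]
This proves the criterion. For the exponential model, $\eta_*z_*=1/\sqrt6$ and $e^\phi V\sim|\Lambda|\phi$. So $t^2\sim24\phi/|\Lambda|$. Since $R=2|\Lambda|\phi$ and $H_J^2\sim|\Lambda|\phi/6$, (\ref{rate}) follows.
\end{proof}

Thus the curvature of a runaway solution diverges, but only in infinite proper time.\footnote{At $q=0$, the FRW runaway corresponds to the non-hyperbolic attractor of \cite{acd}. That point lies at $\Lambda/H_J^2=0$. It is described there as a de Sitter phase, but (\ref{rate}) shows that $H_J$ is unbounded on the orbits approaching it.}

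\subsection{Large inhomogeneities}
Let $\mathcal S$ be any closed three-manifold. Choose arbitrary smooth fields $(\gamma,K^i{}_j,\phi,\pi)$ on it, subject only to
\begin{equation}\label{free}
H>0,\qquad \rho_0:=3H^2-\tfrac12|\sigma|^2-\tfrac34\pi^2-V(\phi)>0 .
\end{equation}
The values $(H,\sigma,\phi,\pi,\rho_0)$ at each point are the data of a Bianchi I solution, which we call the \emph{local model} of that point.

Now replace $\gamma$ by $L^2\gamma$, leaving $K^i{}_j$, $\phi$ and $\pi$ unchanged. The left-hand sides of (\ref{constr}) become $\rho_0+O(L^{-2})$ and a covector of norm $O(L^{-1})$. For large $L$ the constraints therefore determine the fluid, and we obtain exact initial data. Their wavelength is proportional to $L$, while the amplitude of their inhomogeneity and anisotropy stays fixed, and need not be small.

\begin{theorem}\label{large}
Let $\mathcal K\subset\mathcal S$ be a compact set of points whose local models tend to a given end of $V$. For all sufficiently large $L$, the causal future of each point of $\mathcal K$ is isometric, together with its matter fields, to the causal future of a point in one of the solutions of Theorem \ref{stab} for that end. In particular, the conclusions of Theorem \ref{compl} hold along the causal geodesics issuing from $\mathcal K$.
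\end{theorem}

\begin{proof}
If not, the statement fails at points $x_j\to x_\infty\in\mathcal K$ for some $L_j\to\infty$. In a chart about $x_\infty$, put $y=L_j(x-x_j)$. On bounded sets of $y$, the data converge with all derivatives to those of the local model of $x_\infty$. We choose the chart so that $a^{-2}\gamma_{ij}\to\delta_{ij}$ in that model.

Causal curves of the model travel a coordinate distance at most $X_0<\infty$ to the future of the initial slice. Set $X=2X_0+3$, and consider the model on a torus of side $6X$. In the proof of Theorem \ref{stab}, take the late slice so late that $\ell$ is very small there. By the decay of $\ell$, causal curves of nearby solutions then travel at most $1/2$ after that slice. By Cauchy stability, they travel at most $X_0+1/2$ before it.

With a fixed cut-off, interpolate $(\gamma,K,\phi,\pi)$ between the $j$-th data on $|y|\le X$ and the model on $|y|\ge2X$. Solve (\ref{constr}) pointwise for the fluid. This gives exact data on the torus, which agree with the original ones on $|y|\le X$ and converge smoothly to the model. For large $j$, Theorem \ref{stab} applies to them.

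Every past-directed causal curve from the causal future of $y=0$ meets the initial slice within $|y|\le2X_0+2<X$. That future thus lies in the domain of dependence of the unmodified ball. By (F2), it embeds in the development of the data on $\mathcal S$. The causal $\hat g$-geodesics from $y=0$ are complete, so the image is the entire causal future of $x_j$. This is a contradiction.
\end{proof}

Combining Section 4 with the three theorems, we obtain our result for the Lagrangian (\ref{f}).

\begin{corollary}
Let $0<w\le1/3$.
\begin{itemize}
\item[(i)] A stable de Sitter phase exists if and only if $\Lambda<0$ and $1<\epsilon_{vac}/|\Lambda|<e/2$. The Bianchi I solutions tending to it are then nonlinearly stable without symmetry. Their perturbations are future complete, with $R\to2|\Lambda|\phi_-$.
\item[(ii)] For $\Lambda<0$ and every $\epsilon_{vac}$, a nonempty open set of data on a torus, without symmetry, leads to the future complete little rip (\ref{rate}).
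\item[(iii)] Let $\Lambda<0$, and take any fields satisfying (\ref{free}) on any closed three-manifold, with $L$ sufficiently large. If $q>e/2$, the whole Universe ends in the little rip. If $1<q<e/2$, and if $\phi<\phi_+$ and $3H^2\le V(\phi_+)$ everywhere, the whole Universe ends in the de Sitter phase.
\end{itemize}
\end{corollary}

For the necessity in (i), note that all other de Sitter points have $V''<0$, except the one at $\Lambda<0$, $q=e/2$. That one is unstable by Proposition \ref{hom}(a).

Inside the window (\ref{window}), almost every local model has one of the two fates, by Proposition \ref{hom}(c). Theorem \ref{large} shows that both can occur in different regions of a single solution.

\subsection{Discussion}
The relic phase proposed in \cite{lm1} is a nonlinear attractor of the inhomogeneous theory, and no off-shell argument is needed to obtain it. Expanding (\ref{crit}) gives $\phi_-=2(q-1)+O((q-1)^3)$. The observed cosmological constant is therefore
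\[
\Lambda_{obs}=\tfrac12|\Lambda|\phi_-=(\epsilon_{vac}+\Lambda)\big[1+O((q-1)^2)\big].
\]
The smallness of $q-1$ remains a tuning, which our results do not explain. The attractor is also not global, because the little rip competes with it for every value of the vacuum energy.

The three theorems depend on $f$ only through the existence of an end. They apply to every de Sitter solution of $f(R)$ gravity with $f'>0$ and $V''>0$. They also apply to $f=R+cR^n$ with $c>0$ and $n>2$. In that case
\[
\alpha=2-\frac{n}{(n-1)(1-e^{-\phi})},\qquad \alpha_*=\frac{n-2}{n-1},
\]
and homogeneous solutions tending to the end exist by Proposition \ref{late}. Condition (\ref{criterion}) fails, so these theories have a nonlinearly stable big rip, with $R\to\infty$ in finite proper time.

Some limitations remain. Dust is not covered, because the fluid block of (\ref{sys}) degenerates at $w=0$. For $w>1/3$ the fluid velocity is expected to grow, as it does with a cosmological constant \cite{fmo}. The lower bound on $L$ is not explicit. Finally, the analysis is classical. It says nothing about the quantum bounce discussed in \cite{lm1}, nor about quantum corrections to the rip when $\Lambda$ is Planckian.

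\end{document}
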